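# Efficient estimation and local asymptotic normality for stochastic Burgers equations from local measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Janák and Priola proved that the augmented MLE of the diffusivity is asymptotically normal for stochastic Burgers equations driven by space-time white noise. We show that this estimator is never efficient. From the same data we construct a strongly consistent estimator whose asymptotic variance is strictly smaller for every kernel, by a factor that can be arbitrarily large. For kernels with more than half a derivative, we prove local asymptotic normality for each fixed nonlinear equation, so the new variance is optimal. No vanishing moments are required of the kernels, and the flux may be any $C^2$ function for which the solution does not explode.

## 1. Setting and results

### 1.1 The model

Let $H=L^2(0,1)$ and let $A=-\partial_x^2$ with Dirichlet conditions. Let $H^r$, $r\in\mathbb R$, be the scale with norms $\|u\|_r=\|A^{r/2}u\|$. For a cylindrical Wiener process $W$, consider on $[0,T]$
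$$dX=(-\theta AX+N(X))\,dt+dW,\qquad X(0)=X_0,\qquad N(u)=\partial_xg(u)+F(u).\tag{1}$$
We assume throughout:

* **(H1)** $g\in C^2(\mathbb R)$. The map $F:C[0,1]\to L^1$ is Lipschitz on bounded sets, and maps bounded sets to bounded sets of $L^p$ for some $p>2$.
* **(H2)** $X_0$ is deterministic and lies in $C[0,1]\cap H^r$ for all $r<1/2$.
* **(H3)** For each $\theta>0$, (1) has a mild solution that is a.s. bounded in $C[0,1]$.

These assumptions hold in the setting of [JP], where $g(u)=u^2/2$ and (H3) follows from [JP, Proposition 2.7].

Fix $x_0\in(0,1)$ and put $K_\delta(x)=\delta^{-1/2}K((x-x_0)/\delta)$. Let $K_1,\dots,K_m\in L^2(\mathbb R)$ be real, compactly supported and linearly independent. We observe
$$Y(t)=(\langle X(t),K_{i,\delta}\rangle)_{i\le m},\qquad 0\le t\le T,$$
and let $\delta\to0$. The law of $Y$ is denoted by $P^\delta_\theta$.

### 1.2 Previous results

For $K\in H^2(\mathbb R)$ and $(K_1,K_2)=(K,K'')$, the augmented MLE is
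$$\hat\theta^{\rm aug}=\delta^2\int_0^TY_2\,dY_1\Big/\int_0^TY_2^2\,dt.$$
Altmeyer and Reiß [AR] introduced it for linear equations. Altmeyer, Cialenco and Pasemann [ACP] treated semilinear equations, including Burgers' equation with trace-class noise.

The best result I know for (1) with a Burgers term is [JP, Theorem 3.4]. For $g(u)=u^2/2$ and $K=L'$ with $L\in H^3(\mathbb R)$ compactly supported, it states strong consistency and
$$\delta^{-1}(\hat\theta^{\rm aug}-\theta)\xrightarrow{d}\mathcal N(0,v_{\rm aug}),\qquad v_{\rm aug}=\frac{2\theta\|K\|^2}{T\|K'\|^2}.\tag{2}$$

The lower bounds in [AR, ACP, ATW, JP] give the rate but not the constant, and they come from linear Gaussian submodels. They therefore do not apply to a fixed Burgers equation. The recent paper [AOT] proves consistency of variation estimators for rough Burgers-type systems, under a different observation scheme.

Likelihood asymptotics for a partially observed Ornstein–Uhlenbeck process, with implications for linear SPDEs, appear in [GG]. Local asymptotic normality (LAN) for local measurements is a topic of the talk [A], on equations without a flux term. I have not seen the precise statement there, and I claim no priority for LAN when $g=0$.

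### 1.3 New results

A dot denotes differentiation in the parameter. For $\omega\ne0$ define a real positive definite matrix $f_\theta(\omega)$, and the associated information, by
$$f_\theta(\omega)_{ij}=\frac1{2\pi}\int_{\mathbb R}\frac{\hat K_i(\nu)\overline{\hat K_j(\nu)}}{\omega^2+\theta^2\nu^4}\,d\nu,\qquad I(\theta)=\frac1{4\pi}\int_{\mathbb R}\operatorname{tr}\big[(f_\theta^{-1}\dot f_\theta)^2\big]\,d\omega .$$
By scaling, $I(\theta)=I(1)/\theta\in(0,\infty]$.

Our estimator is a tapered Whittle estimator in Le Cam's one-step form. Put $\omega_k=2\pi k/T$, $e_k(t)=T^{-1/2}e^{i\omega_kt}$, $\mathbf Kv=\sum_i v_iK_{i,\delta}$, and
$$f_k(\vartheta)=\mathbf K^*(\omega_k^2+\vartheta^2A^2)^{-1}\mathbf K .$$
Let $n=\lfloor1/\delta\rfloor$, $\ell=\log n$, and
$$\mathcal B=\{k\in\mathbb Z:n^2/\ell\le|k|\le n^2\ell\},\qquad\mathcal B_0=\{k\in\mathbb Z:n^2\le|k|\le2n^2\}.$$
Let $\chi(t)$ be the positive multiple of $\min\{1,n^{1/4}t,n^{1/4}(T-t)\}$ with $\int_0^T\chi^2=T$. Set $\hat Y_k=\int_0^T\chi\bar e_kY\,dt$ and
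$$\mathcal S(\vartheta)=\frac12\sum_{k\in\mathcal B}\operatorname{tr}\big[f_k^{-1}\dot f_kf_k^{-1}(\hat Y_k\hat Y_k^*-f_k)\big](\vartheta),\qquad I_\delta(\vartheta)=\frac12\sum_{k\in\mathcal B}\operatorname{tr}\big[(f_k^{-1}\dot f_k)^2\big](\vartheta).$$
The pilot estimator $\tilde\theta$ solves $\sum_{\mathcal B_0}\operatorname{tr}f_k(\vartheta)=\sum_{\mathcal B_0}|\hat Y_k|^2$. The left side is strictly decreasing in $\vartheta$, and we put $\tilde\theta=1$ if there is no solution. Finally,
$$\hat\theta=\tilde\theta+\mathcal S(\tilde\theta)/I_\delta(\tilde\theta),$$
with the correction term clipped to $[-\sqrt\delta,\sqrt\delta]$. The estimator does not use $g$, $F$ or $X_0$.

**Theorem 1 (the estimator).** As $\delta\to0$, we have $\hat\theta\to\theta$ almost surely, $I_\delta(\tilde\theta)^{1/2}(\hat\theta-\theta)\xrightarrow{d}\mathcal N(0,1)$, and
$$\delta^{-1}(\hat\theta-\theta)\xrightarrow{d}\mathcal N(0,v_*),\qquad v_*=\frac1{TI(\theta)} .$$
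If $I(\theta)=\infty$, the last statement means $\hat\theta-\theta=o_P(\delta)$.

**Theorem 2 (optimality).** Suppose $K_i\in H^s(\mathbb R)$ for all $i$ and some $s>1/2$. Fix $g,F,X_0$. Then $I(\theta)<\infty$, and for $h_\delta\to h$ we have under $P_\theta^\delta$
$$\log\frac{dP^\delta_{\theta+\delta h_\delta}}{dP^\delta_\theta}=h\,\delta\mathcal S(\theta)-\frac{h^2}2TI(\theta)+o_P(1),\qquad\delta\mathcal S(\theta)\xrightarrow{d}\mathcal N(0,TI(\theta)).$$
The density is that of the absolutely continuous part. Consequently, for all estimators $\check\theta$ based on $Y$ and all bowl-shaped losses $l$,
$$\lim_{R\to\infty}\liminf_{\delta\to0}\sup_{|\vartheta-\theta|\le R\delta}\mathbb E_\vartheta\, l\big(\delta^{-1}(\check\theta-\vartheta)\big)\ge\mathbb E\,l(\mathcal N(0,v_*)).$$
The estimator $\hat\theta$ is regular and attains this bound for bounded continuous $l$.

**Theorem 3 (comparison).** Let $K\in H^2(\mathbb R)\setminus\{0\}$ have compact support, and let $(K_1,K_2)=(K,K'')$.

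1. The limit (2) holds under (H1)–(H3), without the condition $K=L'$.
2. Always $v_*<v_{\rm aug}$.
3. If $K''$ is a step function, then $v_*=0$. The infimum of $v_*/v_{\rm aug}$ over nonzero $K=L'$ with $L\in C_c^\infty$ is $0$.

For the pair $(K,K'')$, Theorem 2 applies when $K\in H^r(\mathbb R)$ with $r>5/2$. The exponent $1/2$ in Theorem 2 cannot be lowered: step functions belong to $H^s(\mathbb R)$ for all $s<1/2$ and give $I=\infty$ (Section 5).

The main difficulty is Theorem 2, since $Y$ is in general neither Gaussian nor Markov. We split the noise into two independent parts. A non-adapted Gaussian transformation of the large part produces the likelihood ratio. An adapted control of the small part then removes the nonlinear discrepancy in $Y$ exactly, at negligible cost.

Using controls and Girsanov's theorem to couple solutions is a known idea from ergodic theory; see [BKS]. Splitting off the linear solution and freezing the transport coefficient at $x_0$ follows [ACP, JP].

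## 2. Preliminaries

Constants in $\lesssim$ do not depend on $\delta$, which is assumed small. The letter $\Xi$ denotes an a.s. finite random variable not depending on $\delta$. We write $\zeta_\delta\prec\delta^a$ if
$$|\zeta_\delta|\le\Xi\,\Xi_\delta\,\ell^C\delta^a\quad\text{with}\quad\sup_\delta\mathbb E\,\Xi_\delta^q<\infty\ \text{ for all }q .$$
The symbol $O(\delta^\infty)$ means $O(\delta^q)$ for every $q$. We abbreviate $L^2(0,T;H^r)$ to $L^2H^r$, and similarly for other spaces.

### 2.1 The linear equation

Let $\mathcal H=L^2(0,T;H)$, complexified when needed, and let $\xi=dW/dt$ be white noise on it. For a bounded operator $L$, $L\xi$ denotes the field $\varphi\mapsto\xi(L^*\varphi)$.

For a real symmetric Hilbert–Schmidt operator $M$ with eigenpairs $(\mu_j,\varphi_j)$, put $\mathcal Q(M)=\sum_j\mu_j(\xi(\varphi_j)^2-1)$. This is linear in $M$ and has variance $2\|M\|_{HS}^2$. All $L^q$ norms of a Gaussian quadratic form are comparable.

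Let $S_\theta(t)=e^{-\theta tA}$, and let $*$ denote convolution over $[0,t]$. The time-periodic inverse $\mathcal G_\theta$ of $\partial_t+\theta A$ acts on the $k$th Fourier coefficient by $R_k=(i\omega_k+\theta A)^{-1}$. The spectral theorem gives, for $\beta\ge0$,
$$\begin{gathered}\|S_\theta(t)u\|_{r+\beta}\lesssim t^{-\beta/2}\|u\|_r,\qquad\|S_\theta(\cdot)u\|_{L^2H^{r+1}}\lesssim\|u\|_r,\\ \|S_\theta*y\|_{L^2H^{r+2}}+\|\mathcal G_\theta y\|_{L^2H^{r+2}}\lesssim\|y\|_{L^2H^r}.\end{gathered}\tag{3}$$
We also use the heat kernel bounds $\|S_\theta(t)u\|_{C^\alpha}\lesssim t^{-\alpha/2}\|u\|_\infty$ and $\|tAS_\theta(t)u\|_\infty\lesssim\|u\|_\infty$.

The Fourier series of $\mathcal G_\theta\xi$ shows that its increments have variance $\lesssim|t-t'|^{1/2}+|x-x'|$. Replacing $\xi$ by $L\xi$ multiplies this bound by at most $\|L\|^2$. Let $\|\cdot\|_{(\alpha)}$ be the Hölder norm of order $\alpha$ in space and $\alpha/2$ in time. Kolmogorov's criterion gives
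$$\mathbb E\|\mathcal G_\theta L\xi\|_{(\alpha)}^q\lesssim\|L\|^q\qquad(\alpha<1/2,\ q<\infty).\tag{4}$$
These fields vanish at $x=0,1$. The stochastic convolution started from zero is
$$Z_\theta[\xi]=U-S_\theta(\cdot)U(0),\qquad U=\mathcal G_\theta\xi .$$

### 2.2 The nonlinear equation

For $s\in(1/2,1)$ let $E=H^{1-s}\cap C[0,1]$. Then $N:E\to H^{-s}$ is Lipschitz on bounded sets. Indeed, $L^1\subset H^{-s}$ and $\partial_x:H^{1-s}\to H^{-s}$ is bounded. The Slobodeckij norm shows that $E$ is an algebra and that $u\mapsto g'(u)$ preserves its bounded sets. Now use $g(u)-g(v)=(u-v)\int_0^1g'(v+t(u-v))\,dt$.

Write $X=S_\theta X_0+S_\theta*N(X)+Z$ with $Z=Z_\theta[\xi]$. By (H3), $N(X)\in L^\infty H^{-1}$. By (3) and (4), $X\in L^\infty E$, so $N(X)\in L^\infty H^{-s}$ for every $s\in(1/2,1)$.

Taking $s=2/3$ gives $S_\theta*N(X)\in L^\infty H^{13/10}\cap C^{1/5}([0,T];H^{2/3})$. Hence, by Sobolev embedding,
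$$\|X(t)\|_{C^{2/5}}\le\Xi t^{-1/5},\qquad X-Z\in L^2C^{4/5}.\tag{5}$$
Put $c(t)=g'(X(t,x_0))$ and $G=g(X)-g(X(t,x_0))-c(t)(X-X(t,x_0))$. Taylor's formula gives
$$N(X)=c\,\partial_xX+\partial_xG+F(X),\qquad|G(t,x)|\le\Xi t^{-2/5}|x-x_0|^{4/5}.\tag{6}$$

The function $c$ is bounded, and $|c(t+u)-c(t)|\le\Xi(u^{1/5}+\min(1,u/t))$. Its periodic extension therefore has $L^2$ modulus of continuity at most $\Xi u^{1/5}$. So its Fourier partial sum $c^{(n)}=\sum_{|j|\le n}c_je_j$ satisfies
$$\|c-c^{(n)}\|_{L^2(0,T)}\le\Xi\delta^{1/5}.\tag{7}$$

### 2.3 Localisation and information

Write $f_k=f_k(\theta)$. The map $\Gamma_k=R_k^*\mathbf Kf_k^{-1/2}:\mathbb C^m\to H$ is an isometry. Differentiating $(\omega^2+\vartheta^2\lambda^2)^{-1}$ shows that, as quadratic forms,
$$\pm\partial_\vartheta^jf_k(\vartheta)\lesssim f_k\lesssim f_k(\vartheta)\qquad(0\le j\le3),\tag{8}$$
uniformly in $k$ and in $\vartheta$ near $\theta$. Let $\varpi(x)=|x-x_0|$.

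**Lemma 4.** Uniformly in $k\in\mathcal B$, and in $\varphi=\Gamma_kv$ with $v\in\mathbb R^m$, $|v|=1$:

1. $f_k(\theta)=\delta^4f_\theta(\delta^2\omega_k)+O(\delta^\infty)$, and likewise for $\dot f_k$, locally uniformly in $\theta$.
2. $\|\varpi^b\varphi\|+\delta\|\varpi^b\varphi'\|\lesssim\ell^C\delta^b$ for $0\le b\le2$.
3. $\langle\partial_xR_{k'}\varphi,\varphi\rangle=O(\delta^\infty)$ for $|k'-k|\le n$.

*Proof.* On $\mathbb R$, the operator $(\pm i\omega_k-\theta\partial_x^2)^{-1}$ is convolution with $e^{-\kappa|x|}/(2\theta\kappa)$. Here $\kappa^2=\pm i\omega_k/\theta$ and $\operatorname{Re}\kappa=|\kappa|/\sqrt2\gtrsim(\delta\sqrt\ell)^{-1}$. The same holds for $k'$.

Apply one or two such resolvents to $K_{i,\delta}$. The result is $O(\delta^\infty)$ in $H^2$ outside any fixed neighbourhood of $x_0$. After multiplication by a fixed cutoff, it solves the corresponding Dirichlet problem up to an error $O(\delta^\infty)$ in $H$. So the Dirichlet and whole-line results differ by $O(\delta^\infty)$ in $H^2(0,1)$.

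The matrices $f_k$ and $-\dot f_k/(2\theta)$ are the Gram matrices of $R_k^*K_{i,\delta}$ and $A(R_k^*)^2K_{i,\delta}$. This proves part 1.

Since $f_\theta(\omega)\gtrsim(1+\omega^2)^{-1}$, we get $\|f_k^{-1/2}\|\lesssim\delta^{-2}\ell$. The whole-line version $\varphi_\infty$ of $\varphi$ therefore satisfies
$$|\varphi_\infty|+\delta|\varphi_\infty'|\lesssim\ell^C\delta^{-1/2}\exp\big(-\varpi/(C\delta\sqrt\ell)\big),$$
which proves part 2.

The function $\mathbf Kf_k^{-1/2}v$ is real, so $|\hat\varphi_\infty|^2$ is even. Hence $\int i\nu(i\omega_{k'}+\theta\nu^2)^{-1}|\hat\varphi_\infty(\nu)|^2d\nu=0$, which proves part 3. ∎

**Lemma 5.** We have $\delta^2I_\delta(\theta)\to TI(\theta)$. If all $K_i\in H^s(\mathbb R)$ with $s\in(1/2,1)$, then $I(\theta)<\infty$ and $\sum_{k\notin\mathcal B}\operatorname{tr}[(f_k^{-1}\dot f_k)^2]=o(\delta^{-2})$.

*Proof.* As in (8), the function $\operatorname{tr}[(f_\theta^{-1}\dot f_\theta)^2](\omega)$ is bounded and has derivative $O(1/|\omega|)$. By Lemma 4(1) and a Riemann sum, $\delta^2I_\delta$ equals $T/4\pi$ times its integral over the rescaled band, plus $o(1)$. These bands exhaust $\mathbb R\setminus\{0\}$, which gives the first claim.

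By (8), the indices $|k|<n^2/\ell$ contribute $O(\delta^{-2}/\ell)$. The matrices $\omega_k^2f_k$ increase with $|k|$, so $f_k\gtrsim\omega_k^{-2}$ for $|k|\ge n^2$. Interpolation gives $\|K_{i,\delta}\|_s\lesssim\delta^{-s}$. Since $\lambda^2(\omega^2+\theta^2\lambda^2)^{-2}\lesssim\lambda^s|\omega|^{-2-s}$, we get $\|\dot f_k\|\lesssim\delta^{-2s}|\omega_k|^{-2-s}$.

Thus the indices $|k|>n^2\ell$ contribute at most a constant times $\sum(\delta^2|\omega_k|)^{-2s}\lesssim\delta^{-2}\ell^{1-2s}$. The same estimate on the line gives $I(\theta)<\infty$. ∎

## 3. Proof of Theorem 1

Put $z_k=f_k^{-1/2}\hat Y_k$.

**Proposition 6.** Let $B_k=B_{-k}$, $k\in\mathcal B$, be deterministic real symmetric matrices, bounded uniformly in $k$ and $\delta$. Let $\mathbf B=\bigoplus_{k\in\mathcal B}\Gamma_kB_k\Gamma_k^*$, an operator on $\mathcal H$. Then $\mathcal Q(\mathbf B)\prec\delta^{-1}$, and for some $\gamma>0$,
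$$\sum_{k\in\mathcal B}(z_k^*B_kz_k-\operatorname{tr}B_k)-\mathcal Q(\mathbf B)\prec\delta^{-1+\gamma}.$$

*Proof.* The projection $P=\bigoplus_{\mathcal B}\Gamma_k\Gamma_k^*$ has rank $O(\delta^{-2}\ell)$. So $\|\mathbf B\|_{HS}$, $\mathcal Q(\mathbf B)$ and $\|P\chi\xi\|$ are all $\prec\delta^{-1}$.

Since $\chi(0)=\chi(T)=0$, testing (1) against $\chi\bar e_k$ gives
$$\chi X=U+V,\qquad U=\mathcal G_\theta\chi\xi,\qquad V=\mathcal G_\theta\eta,\qquad\eta=\chi N(X)+\chi'X .$$
Therefore
$$\sum_{\mathcal B} z_k^*B_kz_k=\langle\mathbf B\chi\xi,\chi\xi\rangle+2\langle\mathbf B\chi\xi,\eta\rangle+\langle\mathbf B\eta,\eta\rangle.\tag{9}$$

*The Gaussian term.* Because $|e_k|^2=1/T$, we have $\operatorname{tr}(\chi\mathbf B\chi)=\operatorname{tr}\mathbf B$ and
$$\|\chi\mathbf B\chi-\mathbf B\|_{HS}\lesssim\|\chi-1\|_{L^2}\|\mathbf B\|_{HS}\prec\delta^{-7/8}.$$
So the first term of (9) equals $\operatorname{tr}\mathbf B+\mathcal Q(\mathbf B)$ up to an error $\prec\delta^{-7/8}$.

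*Reduction to a transport term.* Lemma 4(2), Cauchy–Schwarz and Parseval give
$$\|Pu\|\lesssim\ell^C\delta^b\|\varpi^{-b}u\|_{\mathcal H},\qquad\|P\partial_xu\|\lesssim\ell^C\delta^{b-1}\|\varpi^{-b}(u-u(\cdot,x_0))\|_{\mathcal H}.\tag{10}$$
By (6), $\eta=c^{(n)}\partial_xU+\eta_1$, where
$$\eta_1=(c-c^{(n)})\partial_xU+\partial_x(cV+\chi G)+\chi'X+\chi F(X).$$
We have $\|\chi'\|_{L^2}\lesssim\delta^{-1/8}$. So (3) gives $\|V\|_{L^2C^{4/5}}\lesssim\|\eta\|_{L^2H^{-2/3}}\prec\delta^{-1/8}$. Also $\|U\|_{(2/5)}\prec1$ by (4).

Apply (10) to the four terms of $\eta_1$ with $b=7/8$, $5/4$, $1/4$ and some $b_0\in(0,1/2-1/p)$, respectively. Using (6) and (7), we get
$$\|P\eta_1\|\prec\delta^{1/5-1/8}+\delta^{1/8}+\delta^{1/8}+\delta^{b_0}.$$
Likewise $\|P(c^{(n)}\partial_xU)\|\prec\delta^{-1/8}$. Hence $\langle\mathbf B\eta,\eta\rangle\prec\delta^{-1/4}$, and $\langle\mathbf B\chi\xi,\eta_1\rangle\prec\delta^{-1+\gamma}$ for some $\gamma>0$.

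*The transport term.* It remains to bound $\sum_{|j|\le n}c_jq_j$, where
$$q_j=\langle L_j\chi\xi,\chi\xi\rangle,\qquad L_j=\mathbf B\,e_j\,\partial_x\mathcal G_\theta .$$
The operator $L_j$ is deterministic and maps frequency $k-j$ to frequency $k\in\mathcal B$. Since $\|\partial_xR_{k-j}\|\lesssim|\omega_{k-j}|^{-1/2}\lesssim\delta\sqrt\ell$, we have $\|L_j\|_{HS}\lesssim\ell$.

The mean $\mathbb Eq_j=\operatorname{tr}(\chi^2L_j)$ is a bounded multiple of $\sum_{k\in\mathcal B}\operatorname{tr}(\Gamma_kB_k\Gamma_k^*\partial_xR_{k-j})$. Diagonalising $B_k$ over $\mathbb R$ and using Lemma 4(3) shows that this is $O(\delta^\infty)$. So the $q_j/\ell$ have uniformly bounded moments of every order, and
$$\Big|\sum_{|j|\le n} c_jq_j\Big|\le\|c\|_{L^2}\Big(\sum_{|j|\le n}|q_j|^2\Big)^{1/2}\prec\delta^{-1/2}.\qquad∎$$

**The pilot estimator.** Apply Proposition 6 with $B_k=\delta^{-4}f_k1_{\mathcal B_0}(k)$. It gives
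$$\zeta_\delta:=n^2\sum_{\mathcal B_0}(|\hat Y_k|^2-\operatorname{tr}f_k)\prec\delta .$$
By Lemma 4(1), the derivative of $n^2\sum_{\mathcal B_0}\operatorname{tr}f_k(\vartheta)$ is bounded away from zero near $\theta$. So $|\tilde\theta-\theta|\lesssim|\zeta_\delta|$ whenever $|\zeta_\delta|$ is small enough. In particular, $\tilde\theta-\theta=O_P(\delta\ell^C)$.

**Almost sure convergence.** By (5), $\delta\mapsto Y\in L^2(0,T;\mathbb R^m)$ is a.s. $2/5$-Hölder. So is $\delta\mapsto K_{i,\delta}\in H^{-1}$, because $H^1\subset C^{1/2}$. Hence
$$|\zeta_\delta-\zeta_{\delta'}|\le\Xi n^C|\delta-\delta'|^{2/5}\qquad\text{for }\delta,\delta'\in(\tfrac1{n+1},\tfrac1n].$$
In each such interval choose a grid of polynomially many points, fine enough that this bound tends to zero between neighbouring points. Markov's inequality with a high moment and Borel–Cantelli give $\zeta_\delta\to0$ a.s. along the grids, and hence as $\delta\to0$. So $\tilde\theta\to\theta$ a.s., and $\hat\theta\to\theta$ a.s. because of the clipping.

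**Asymptotic normality.** From now on let $B_k=f_k^{-1/2}\dot f_kf_k^{-1/2}$. Then $\|\mathbf B\|\lesssim1$ and $\|\mathbf B\|_{HS}^2=2I_\delta(\theta)$, with $\delta^{-2}\lesssim I_\delta(\theta)\lesssim\delta^{-2}\ell$. Proposition 6 and Lyapunov's theorem give
$$\mathcal S(\theta)=\tfrac12\mathcal Q(\mathbf B)+o_P(\delta^{-1}),\qquad I_\delta(\theta)^{-1/2}\mathcal S(\theta)\xrightarrow{d}\mathcal N(0,1).\tag{11}$$

By (8), Proposition 6 also applies to $\dot{\mathcal S}(\theta)+I_\delta(\theta)$, which is therefore $\prec\delta^{-1}$. Uniformly near $\theta$, (8) gives $|\ddot{\mathcal S}|\lesssim\sum_{\mathcal B}(1+|z_k|^2)\prec\delta^{-2}$ and $|\dot I_\delta|\lesssim\delta^{-2}\ell$. Thus
$$\mathcal S(\tilde\theta)=\mathcal S(\theta)-I_\delta(\theta)(\tilde\theta-\theta)+O_P(\ell^C),\qquad I_\delta(\tilde\theta)/I_\delta(\theta)=1+O_P(\delta\ell^C).$$
The clipping is inactive with probability tending to one, and
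$$\hat\theta-\theta=\mathcal S(\theta)/I_\delta(\theta)+O_P(\delta^2\ell^C).\tag{12}$$
Theorem 1 follows from (11), (12) and Lemma 5. ∎

## 4. Proof of Theorem 2

We may assume $s<1$. Fix $\alpha\in(1-s,1/2)$, so that $C^\alpha\subset E$. Let $\Pi$ be the orthogonal projection of $H$ onto $\mathcal K=\operatorname{span}(K_{i,\delta})$. Observing $Y$ is equivalent to observing $\Pi X$. The Gram matrix of the $K_{i,\delta}$ does not depend on $\delta$, so
$$\|\Pi u\|\lesssim\delta^{-s}\|u\|_{-s}.\tag{13}$$
Put $\varepsilon=\delta h_\delta$ and $\theta'=\theta+\varepsilon$. Estimates involving a diffusivity $\vartheta$ are uniform for $\vartheta$ near $\theta$.

### 4.1 Hiding a perturbation from the observer

The point of the next lemma is that the cost $\delta^{-(1+s)/2}$ is $o(\delta^{-1})$.

**Lemma 7.** Let $d\in C^\alpha$ vanish at $0$ and $1$ and satisfy $\Pi d=0$. Let $y\in L^2H^{-s}$. There are $D$ and $w$, linear in $(d,y)$ and non-anticipating in $y$, such that
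$$D=S_\vartheta d+S_\vartheta*(y+w),\qquad\Pi D=0,$$
and, for all $\lambda>0$,
$$\|w\|_{\mathcal H}\lesssim\delta^{-(1+s)/2}\big(\|d\|_{C^\alpha}+\|y\|_{L^2H^{-s}}\big),\tag{14}$$
$$\|e^{-\lambda t}D\|_{L^2H^1}\lesssim\|d\|+\lambda^{-(1-s)/2}\|e^{-\lambda t}y\|_{L^2H^{-s}}.\tag{15}$$

*Proof.* Choose $\psi_1,\dots,\psi_m\in C_c^\infty(\mathbb R)$ biorthogonal to the $K_i$. Let $J$ be an interval centred at $x_0$, of length $C\delta$, that contains the supports of all $K_{i,\delta}$ and $\psi_{i,\delta}$.

The projection $u\mapsto u-\sum_i\langle u,K_{i,\delta}\rangle\psi_{i,\delta}$ shows that $\mathcal V=H^1\cap\mathcal K^\perp$ is dense in $\mathcal K^\perp$. Let $A_\delta$ be the self-adjoint operator on $\mathcal K^\perp$ associated with the form $\|u'\|^2$ on $\mathcal V$. Put $|u|_r=\|A_\delta^{r/2}u\|$. We first prove
$$\|u\|_s\le|u|_s,\qquad\|u\|_{2-s}\lesssim\delta^{-(1-s)/2}|u|_{2-s},\qquad|d|_{1-s}\lesssim\|d\|_{C^\alpha}.\tag{16}$$

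*The first two bounds.* We have $\|u\|_r=|u|_r$ for $r=0,1$. By interpolation, it suffices to show $\|u\|_2\lesssim\delta^{-1/2}|u|_2$.

Let $u\in\operatorname{Dom}A_\delta$ with $|u|_2=1$. The functional $v\mapsto\langle u',v'\rangle-\langle A_\delta u,v\rangle$ on $H^1$ vanishes on $\mathcal V$. So $-u''=A_\delta u+k$ for some $k\in\mathcal K$. We have $\|u'\|\lesssim1$, and $k=0$ outside $J$. Hence $|u'|\lesssim1$ outside $J$ and at its endpoints.

If all $K_i$ have mean zero, put $\tilde u=u-u(x_0)$. Otherwise put $\tilde u=u$; in that case $u\perp\mathcal K$ forces $|u(x_0)|\lesssim\operatorname{osc}_Ju$. In both cases
$$\tilde u\perp k,\qquad\sup_J|\tilde u|\lesssim\delta^{1/2}\|u'\|_{L^2(J)} .$$
Multiply the equation for $u$ by $\tilde u$ and integrate by parts over $J$. This gives $\|u'\|_{L^2(J)}^2\lesssim\sup_J|\tilde u|$, so $\|u'\|_{L^2(J)}\lesssim\delta^{1/2}$. Testing the equation against $\psi_{i,\delta}$ now gives $|\langle k,\psi_{i,\delta}\rangle|\lesssim\delta^{-1/2}$. Hence $\|k\|$ and $\|u''\|$ are $\lesssim\delta^{-1/2}$.

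*The third bound.* Let $\|d\|_{C^\alpha}=1$ and $\rho\in(0,1]$. Let $d_\rho$ be a piecewise linear interpolant of $d$ with mesh comparable to $\rho$. Define $v\in\mathcal V$ by
$$v=\begin{cases}d_\rho-\sum_i\langle d_\rho-d,K_{i,\delta}\rangle\psi_{i,\delta},&\rho\le\delta,\\ d_\rho\min\{1,\operatorname{dist}(\cdot,J)/\rho\},&\rho>\delta.\end{cases}$$
In both cases $\|d-v\|+\rho\|v'\|\lesssim\rho^\alpha$; the second case uses $\alpha<1/2$. So $\|1_{[\rho^{-2},\infty)}(A_\delta)d\|\lesssim\rho^\alpha$. Since $1-s<\alpha$, summing over dyadic $\rho$ completes the proof of (16).

*The control.* By the first bound in (16), $y(t)$ restricts to a functional with $|y(t)|_{-s}\le\|y(t)\|_{-s}$. Let $D$ solve $\partial_tD+\vartheta A_\delta D=y$ with $D(0)=d$, and put
$$w=\Pi(\vartheta AD-y).$$
The estimates (3) hold for $A_\delta$ with constants independent of $\delta$. They give
$$\big\||D|_{2-s}\big\|_{L^2(0,T)}\lesssim|d|_{1-s}+\|y\|_{L^2H^{-s}}.$$
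With (13) and (16), this proves (14). Young's inequality with the kernel $e^{-\lambda t}t^{-(1+s)/2}$ proves (15).

Finally, $A_\delta=(1-\Pi)A$ on its domain. So $\partial_tD+\vartheta AD=y+w$ when $d\in\mathcal V$ and $y\in\mathcal H$. The general case follows by density in the norms $|d|_{1-s}$ and $\|y\|_{L^2H^{-s}}$. ∎

Until Section 4.4, **assume that $N:E\to H^{-s}$ is bounded and globally Lipschitz**. For $\Phi\in L^2E$, the equation $X=\Phi+S_\vartheta*N(X)$ then has a unique solution in $L^2E$, which is continuous and non-anticipating in $\Phi$. This follows from (3) and $H^1\subset E$ by contraction with an exponential weight.

We write $d_{TV}$ for the total variation distance between laws.

**Lemma 8.** Let $Z$ be the $S_\vartheta$-convolution of a cylindrical Wiener process $B$, and let $\sigma>0$. Let $\Phi\in L^2E$, $v\in\mathcal H$ and $\Psi$ be deterministic, where $\Psi$ vanishes at $x=0,1$ and $\Pi\Psi=0$. Suppose $r,X,X'$ are adapted and
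$$X=\Phi+S_\vartheta*N(X)+\sigma Z,$$
$$X'=\Phi+\Psi-S_\vartheta\Psi(0)+S_\vartheta*(N(X')+r+v)+\sigma Z .$$
Then
$$d_{TV}(\Pi X,\Pi X')\lesssim\frac1\sigma\Big[\|v\|_{\mathcal H}+\delta^{-(1+s)/2}\Big(\|\Psi\|_{(\alpha)}+\big(\mathbb E\|r\|^2_{L^2H^{-s}}\big)^{1/2}\Big)\Big].$$

*Proof.* Apply Lemma 7 pathwise with $d=\Psi(0)$ and the feedback
$$y=N(X'-\Psi+D)-N(X')-r .$$
By (15), this is a contraction for $D$ in weighted $L^2H^1$, for a large $\lambda$ independent of $\delta$. Its solution is adapted and satisfies $\|y\|_{L^2H^{-s}}\lesssim\|\Psi\|_{(\alpha)}+\|r\|_{L^2H^{-s}}$.

The process $X''=X'-\Psi+D$ has $\Pi X''=\Pi X'$ and solves
$$X''=\Phi+S_\vartheta*(N(X'')+v+w)+\sigma Z .$$
So $X''$ is the same functional of $\tilde B=B+\sigma^{-1}\int_0^\cdot(v+w)\,dt$ as $X$ is of $B$.

Föllmer's inequality [L, Proposition 1] states that, for adapted $u$, the law of $B+\int_0^\cdot u\,dt$ has relative entropy at most $\frac12\mathbb E\int_0^T\|u\|^2dt$ with respect to the law of $B$. It extends to cylindrical processes by finite-dimensional projection. Pinsker's inequality and (14) finish the proof. ∎

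### 4.2 An exact coupling of the linear equations

Define
$$M=\bigoplus_{k\in\mathbb Z}\Gamma_kM_k\Gamma_k^*,\qquad M_k=f_k^{-1/2}f_k(\theta')f_k^{-1/2}-1,\qquad\Sigma=(1+M)^{1/2}.$$
Taylor's formula for $(\omega^2+\vartheta^2\lambda^2)^{-1}$ gives $\pm(M_k-\varepsilon B_k)\le C\varepsilon^2(-B_k)$ for all $k\in\mathbb Z$. Evaluating this in an eigenbasis of the left side gives $\|M_k-\varepsilon B_k\|_{HS}\lesssim\varepsilon^2\|B_k\|_{HS}$. By Lemma 5,
$$\|M\|\lesssim\delta,\qquad\|M-\varepsilon\mathbf B\|_{HS}\to0,\qquad\|M\|_{HS}^2\to2h^2TI(\theta).\tag{17}$$

**Lemma 9.** The process $Z_{\theta'}[\xi]$ has the same law as
$$Z_\theta[\Sigma\xi]+\Psi-S_\theta\Psi(0)+S_\theta*r_0 .$$
Here $\Psi$ and $r_0$ are functions of $\xi$, $\Psi$ vanishes at $x=0,1$, $\Pi\Psi=0$, and
$$\mathbb E\|\Psi\|_{(\alpha)}+\mathbb E\|r_0\|_{L^2H^{-s}}\lesssim\delta .$$
Moreover, $Z_\theta[\Sigma\xi]=Z_\theta[\xi]+S_\theta*v$ with $\mathbb E\|v\|_{\mathcal H}\lesssim1$. The lemma also holds with $\theta$ and $\theta'$ exchanged throughout.

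*Proof.* Let $P_\infty=\bigoplus_{k\in\mathbb Z}\Gamma_k\Gamma_k^*$, so that $\Pi\mathcal G_\theta=\Pi\mathcal G_\theta P_\infty$. The resolvent identity gives $\mathcal G_{\theta'}=\mathcal G_\theta Q$, where $Q=1-\varepsilon A\mathcal G_{\theta'}=1+O(\delta)$ in operator norm. By the definition of $M$,
$$\Sigma^2=P_\infty QQ^*P_\infty+1-P_\infty .$$
So $\Upsilon=Q^*P_\infty\Sigma^{-1}$ satisfies $\Upsilon^*\Upsilon=P_\infty$ and $\Upsilon=P_\infty+O(\delta)$. Put
$$\Omega_0=\Upsilon+(1-\Upsilon\Upsilon^*)(1-P_\infty),\qquad\Omega=\Omega_0(\Omega_0^*\Omega_0)^{-1/2}.$$
We have $\Omega_0=1+O(\delta)$, and $\Omega_0^*\Omega_0$ is the identity on the range of $P_\infty$. So $\Omega$ is a real orthogonal operator with $\Omega=1+O(\delta)$ and $\Omega P_\infty=\Upsilon$. It follows that
$$P_\infty Q\Omega=\Sigma\Upsilon^*\Omega=P_\infty\Sigma .$$
Hence $\Psi=\mathcal G_\theta(Q\Omega-\Sigma)\xi$ has $\Pi\Psi=0$, and (4) gives $\mathbb E\|\Psi\|_{(\alpha)}\lesssim\delta$.

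The field $\Omega\xi$ is again white noise, and $U':=\mathcal G_{\theta'}\Omega\xi=\mathcal G_\theta\Sigma\xi+\Psi$. By Duhamel's formula,
$$Z_{\theta'}[\Omega\xi]=U'-S_\theta U'(0)+S_\theta*r_0,\qquad r_0=\varepsilon AS_{\theta'}U'(0).$$
This is the stated representation. By (3), $\|r_0\|_{L^2H^{-s}}\lesssim\delta\|U'(0)\|_{1-s}$, and (4) bounds the mean of the right side.

Finally, take $v=(\Sigma-1)\xi$. Then $\mathbb E\|v\|^2=\|\Sigma-1\|_{HS}^2\lesssim1$ by (17). Exchanging $\theta$ and $\theta'$ replaces the eigenvalues of $\Sigma$ by their reciprocals, so all bounds persist. ∎

### 4.3 Changing the diffusivity amounts to changing the noise

Let $\xi_1,\xi_2$ be independent white noises. Put $b=\delta^{(1-s)/4}$ and $a=\sqrt{1-b^2}$. Define
$$\begin{aligned}X^1&=S_{\theta'}X_0+S_{\theta'}*N(X^1)+aZ_{\theta'}[\xi_1]+bZ_{\theta'}[\xi_2],\\X^2&=S_\theta X_0+S_\theta*N(X^2)+aZ_{\theta'}[\xi_1]+bZ_\theta[\xi_2],\\X^3&=S_\theta X_0+S_\theta*N(X^3)+aZ_\theta[\Sigma\xi_1]+bZ_\theta[\xi_2].\end{aligned}$$
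The process $X^1$ solves (1) with diffusivity $\theta'$. The process $X^3$ solves (1) with diffusivity $\theta$, driven by a Gaussian noise with covariance $1+a^2M$.

*Comparison of $X^1$ and $X^2$.* In $X^2$, replace $Z_\theta[\xi_2]$ by its representation from the exchanged form of Lemma 9. This does not change the law of $X^2$. The process $V=S_\theta X_0+S_\theta*N(X^2)$ satisfies
$$V=S_{\theta'}X_0+S_{\theta'}*(N(X^2)+\varepsilon AV),$$
and $\|AV\|_{L^2H^{-s}}\lesssim1$ by (3), (H2) and the boundedness of $N$.

Condition on $\xi_2$. Apply Lemma 8 to the noise $\xi_1$, with $\vartheta=\theta'$, $\sigma=a$, $\Phi=S_{\theta'}X_0+bZ_{\theta'}[\xi_2]$, and perturbations $b\Psi$, $bv$ and $r=br_0+\varepsilon AV$. Averaging over $\xi_2$ gives
$$d_{TV}(\Pi X^1,\Pi X^2)\lesssim b+\delta^{(1-s)/2}.$$

*Comparison of $X^2$ and $X^3$.* This time replace $Z_{\theta'}[\xi_1]$ in $X^2$ by its representation from Lemma 9, and condition on $\xi_1$. Apply Lemma 8 to the noise $\xi_2$, with $\vartheta=\theta$, $\sigma=b$, $\Phi=S_\theta X_0+aZ_\theta[\Sigma\xi_1]$, and perturbations $a\Psi$, $v=0$ and $r=ar_0$. Averaging over $\xi_1$ gives
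$$d_{TV}(\Pi X^2,\Pi X^3)\lesssim b^{-1}\delta^{(1-s)/2}.$$

Together these yield $d_{TV}(\Pi X^1,\Pi X^3)\lesssim\delta^{(1-s)/4}$.

Let $(\mu_j,\varphi_j)$ be the eigenpairs of $a^2M$. The noise driving $X^3$ has a density $\mathcal L$ with respect to white noise, given by
$$\log\mathcal L=\frac12\sum_j\Big(\frac{\mu_j}{1+\mu_j}\xi(\varphi_j)^2-\log(1+\mu_j)\Big).$$
By (17) and then (11),
$$\log\mathcal L=\frac\varepsilon2\mathcal Q(\mathbf B)-\frac{h^2}2TI(\theta)+o_P(1)\xrightarrow{d}\mathcal N\Big(-\frac{h^2}2TI(\theta),\,h^2TI(\theta)\Big).\tag{18}$$
Both $\mathcal L$ and its limit in law have mean one, so $\mathcal L$ is uniformly integrable as $\delta\to0$. It does not depend on $N$. We have proved
$$\sup_C\big|P^\delta_{\theta'}(C)-\mathbb E_\theta[\mathcal L\,1_{Y\in C}]\big|\to0,\tag{19}$$
where $C$ ranges over measurable sets of paths.

### 4.4 Conclusion

Now let $N$ be as in (H1). Let $\pi_R$ be the radial retraction of $E$ onto its ball of radius $R$. Then $N\circ\pi_R$ is bounded and Lipschitz, so (19) holds for the corresponding solutions $X^{\vartheta,R}$. We drive these and the original solutions $X^\vartheta$ by the same noise.

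The operator $S_{\theta'}(t)-S_\theta(t)$ has norm $O(\delta)$ on $E$, and norm $O(\delta t^{-(1+s)/2})$ from $H^{-s}$ to $E$. Together with (4) for $L=Q-1$, this gives $\|Z_{\theta'}-Z_\theta\|_{L^\infty E}=O_P(\delta)$. The singular Gronwall lemma then gives $\|X^{\theta',R}-X^{\theta,R}\|_{L^\infty E}=O_P(\delta)$.

Solutions that are bounded in $E$ are unique. Hence $X^{\theta,R}=X^\theta$ and $X^{\theta',R}=X^{\theta'}$ outside an event of probability at most
$$\mathbb P(\|X^\theta\|_{L^\infty E}>R-1)+o(1).$$
Let $R\to\infty$ and use the uniform integrability of $\mathcal L$. This proves (19) for the original equation.

By (19), $dP^\delta_{\theta'}/dP^\delta_\theta-\mathbb E_\theta[\mathcal L\mid Y]\to0$ in $L^1(P^\delta_\theta)$. Put
$$\mathcal L_0=\exp\big(h\delta\mathcal S(\theta)-h^2TI(\theta)/2\big).$$
This is a function of $Y$, its logarithm is tight, and $\mathcal L-\mathcal L_0\to0$ in probability by (11) and (18). So $\mathcal L\wedge R-\mathcal L_0\wedge R\to0$ in $L^1$ for every $R$. Conditioning on $Y$ and using uniform integrability gives $\mathbb E_\theta[\mathcal L\mid Y]-\mathcal L_0\to0$ in probability. This is the LAN expansion.

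The risk bound is the Hájek–Le Cam minimax theorem for LAN families [VW, Theorem 3.11.5]. By (12) and Le Cam's third lemma, $\delta^{-1}(\hat\theta-\theta')\xrightarrow{d}\mathcal N(0,v_*)$ under $P^\delta_{\theta'}$, for every convergent $h_\delta$. This gives regularity. By compactness of $[-R,R]$, it also gives attainment of the bound for bounded continuous losses. ∎

## 5. Proof of Theorem 3

**Part 1.** With $Z=Z_\theta[\xi]$, put $p_t=\delta\langle Z(t),\partial_x^2K_\delta\rangle$ and $q_t=\langle Z(t),\partial_xK_\delta\rangle$. Both $K'$ and $K''$ have mean zero. So (5), (6) and (H1) give, almost surely in $L^2(0,T)$,
$$\delta^{-1}Y_2-p\to0,\qquad\langle N(X),K_\delta\rangle+cq\to0.\tag{20}$$

The processes $p$ and $q$ have the form $\langle Z,A^{1/2}u_i\rangle$, with $u_1=-\delta A^{1/2}K_\delta$ and $u_2=A^{-1/2}\partial_xK_\delta$. Their covariances at times $t,t'$ are
$$\frac1{2\theta}\big\langle(S_\theta(|t-t'|)-S_\theta(t+t'))u_i,u_j\big\rangle .$$
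We have $\|u_1\|=\|K'\|$, $\|u_2\|\le\|K\|$ and $\langle u_1,u_2\rangle=-\delta\langle K_\delta,\partial_xK_\delta\rangle=0$.

Testing against eigenfunctions of $A$ shows that $u_1,u_2\to0$ weakly. Since $S_\theta(t)$ is compact for $t>0$, the covariances tend to zero boundedly for $t\ne t'$. Wick's formula gives, in mean square,
$$\int_0^Tp^2\to\frac{T\|K'\|^2}{2\theta},\qquad\int_0^tpq\to0\quad\text{for each }t .$$
Also $\mathbb E\|pq\|^2_{L^2(0,T)}\lesssim1$. Approximating $c$ in $L^2(0,T)$ by its averages on dyadic intervals therefore gives $\int_0^Tcpq\to0$ in probability.

By (1),
$$\delta^{-1}(\hat\theta^{\rm aug}-\theta)=\frac{\int_0^T\delta^{-1}Y_2\,\big(\langle N(X),K_\delta\rangle\,dt+\langle dW,K_\delta\rangle\big)}{\int_0^T(\delta^{-1}Y_2)^2dt}.$$
By (20), the drift part of the numerator tends to zero and the denominator tends to $T\|K'\|^2/(2\theta)$, both in probability. The martingale central limit theorem now gives (2).

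**Part 2.** By scaling, take $\theta=1$. Let $\mu$ be the image of $|\hat K(\nu)|^2d\nu/2\pi$ under $\nu\mapsto\nu^2$. The $(2,2)$ entry of $f_\theta$ is $f_{22}(\omega)=\int\lambda^2(\omega^2+\theta^2\lambda^2)^{-1}\mu(d\lambda)$. Direct integration gives
$$\int|\dot f_{22}|\,d\omega=\pi\int\lambda\,d\mu=\pi\|K'\|^2,$$
$$\int f_{22}^2\,d\omega=\pi\iint\frac{\lambda\lambda'}{\lambda+\lambda'}\,\mu(d\lambda)\mu(d\lambda')<\frac\pi2\|K\|^2\|K'\|^2 .$$
The inequality is strict because $\mu$ has no atoms and $\lambda\lambda'/(\lambda+\lambda')<(\lambda+\lambda')/4$ for $\lambda\ne\lambda'$.

The ratio $\dot f_{22}/f_{22}$ is a Rayleigh quotient of $f_\theta^{-1/2}\dot f_\theta f_\theta^{-1/2}$. Together with Cauchy–Schwarz, this gives
$$I(1)\ge\frac1{4\pi}\int\Big(\frac{\dot f_{22}}{f_{22}}\Big)^2d\omega\ge\frac{(\int|\dot f_{22}|)^2}{4\pi\int f_{22}^2}>\frac{\|K'\|^2}{2\|K\|^2}.$$
Thus $v_*<v_{\rm aug}$.

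**Part 3.** Suppose one of the observed kernels $K_i$ is a step function. Then $\nu\hat K_i(\nu)$ is a nonzero finite sum of complex exponentials, so $\int_R^{2R}|\hat K_i|^2\gtrsim1/R$ for large $R$. Taking $R=\sqrt\omega$ gives $|\dot f_{ii}(\omega)|\gtrsim\omega^{-5/2}$, while $f_{ii}(\omega)\lesssim\omega^{-2}$. So $(\dot f_{ii}/f_{ii})^2\gtrsim1/\omega$ for large $\omega$, and $I(\theta)=\infty$.

This applies to $K=L'$ with $L$ a cubic B-spline. Mollifying $L$ gives smooth kernels $L_j'\to K$ in $H^2(\mathbb R)$. Their matrices $f_\theta(\omega)$ and $\dot f_\theta(\omega)$ converge for each $\omega\neq0$. By Fatou's lemma their information tends to infinity, while $v_{\rm aug}$ has a positive limit. Hence $v_*/v_{\rm aug}\to0$. ∎
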